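\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\Diffb{\operatorname{Diff}_+^{1+\mathrm{bv}}}
\newcommand\Cb{C^{1+\mathrm{bv}}}
\newcommand\form[1]{\langle #1\rangle}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\Fix{Fix}
\DeclareMathOperator\Diff{Diff}
\DeclareMathOperator\Homeo{Homeo}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Free products in diffeomorphism groups]{A short proof of the Kim--Koberda theorem on free products in diffeomorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact one--manifold. Kim and Koberda proved that $(G\times\Z)*\Z$ has no faithful $\Cb$ action on $M$ unless $G$ is virtually metabelian. We give a short proof. The main step is the following observation. If $\{a,b\}$ and $\{c,d\}$ are two pairs of disjointly supported $C^1$ diffeomorphisms, then $[[a,c],[b,d]]$ is the identity near every common fixed point of the four maps. This follows from one application of the Mean Value Theorem, and it replaces the Two--jumps Lemma and all the support computations of the original argument.
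\end{abstract}

\maketitle

\section{Introduction}

Fix a compact one--manifold $M$, possibly disconnected. We write $\Diffb(M)$ for the group of orientation preserving $C^1$ diffeomorphisms of $M$ with derivative of bounded variation. Kim and Koberda~\cite{KK18} discovered that the class of subgroups of $\Diffb(M)$ is not closed under free products, and used this to determine which right-angled Artin groups act smoothly and faithfully on $M$. This note gives a simpler proof of their main theorem.

\subsection{Statement of results}

\begin{thm}[{\cite[Theorem 1.1]{KK18}}]\label{thm:main}
Suppose that the group $G$ has no metabelian subgroup of finite index. Then $(G\times\Z)*\Z$ does not embed into $\Diffb(M)$.
\end{thm}

No finite generation or countability is assumed, and an action may permute the components of $M$. As in~\cite{KK18}, the theorem is deduced from a statement in regularity $C^1$, now known as the \emph{$abt$--Lemma}. We prove it in the following form, where $\supp f$ is the open set of points moved by $f$.

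\begin{thm}\label{thm:abt}
Let $a,b,t\in\Diff^1_+(M)$ be nontrivial, and assume that they preserve each component of $M$. If $\supp a\cap\supp b=\varnothing$, then the natural map
\[\form{a,b}*\form{t}\longrightarrow\form{a,b,t}\]
is not injective.
\end{thm}

Since $\Z^2*\Z$ is Hopfian, it follows that $\form{a,b,t}$ is not even abstractly isomorphic to $\Z^2*\Z$. For connected $M$ this is~\cite[Theorem 1.2]{KK18}.

Our only inputs are the classical theorems of H\"older, Denjoy and Kopell, and the normal form and subgroup theorems for free products. The first three are not used for Theorem~\ref{thm:abt}.

\subsection{Notes and references}

The overall strategy belongs to Kim and Koberda: find disjointly supported elements $a$ and $b$, form a compactly supported commutator in $a,b,tat^{-1},tbt^{-1}$, and displace its support. A later account is in their monograph~\cite{KK21}. See~\cite{KKR} for a further application of the $abt$--Lemma, and~\cite{DEKK} for recent results on free products in the piecewise linear setting. We depart from~\cite{KK18} in three places; lemma numbers refer to its arXiv version.

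\begin{enumerate}
\item The core of~\cite{KK18} is the proof that a certain commutator has compact support. It combines the Two--jumps Lemma of Baik, Kim and Koberda~\cite{BKK} with three lemmas that track the supports of commutators (Lemmas 2.11 and 3.5--3.7 of~\cite{KK18}). All four are replaced by Lemma~\ref{lem:local}, whose proof follows a single point along a word of length sixteen.
\item Circle actions without a global fixed point are treated in~\cite[Lemma 3.4]{KK18} by covering the circle with a chain of intervals. Here it is enough to replace $t$ by $tat^{-1}$ or $tbt^{-1}$.
\item All the components of $M$ are treated at once, so the reduction to a faithful action on one component \cite[Lemmas 4.1--4.3]{KK18} is not needed. Neither are rotation numbers, nor Baudisch's theorem on two--generator subgroups of right-angled Artin groups.
\end{enumerate}

We have not found the arguments in (1) and (2) in the literature, but Lemma~\ref{lem:local} combines two old ideas. Words that collapse when any one letter is erased are familiar from Brunnian links and picture-hanging puzzles~\cite{Puzzles}. Comparing the displacements of several maps near a fixed point with derivative one is the idea of Thurston's Stability Theorem~\cite{Thurston}; the Two--jumps Lemma rests on a related use of the Mean Value Theorem.

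The other two lemmas are known, and we give short complete proofs. Lemma~\ref{lem:compact} is a weak form of~\cite[Lemma 3.3]{KK18}, and its method is due to Brin and Squier~\cite{BS}. Lemma~\ref{lem:centralizer} condenses arguments of Farb and Franks~\cite{FF}, of~\cite{BKK}, and of~\cite[Section 2]{KK18}.

\section{Background on one--dimensional dynamics and free products}

The manifold $M$ is a finite disjoint union of copies of $I=[0,1]$ and $S^1=\R/\Z$, and all homeomorphisms preserve orientation. For a group $H$ of homeomorphisms, $\Fix H$ is the set of points fixed by all of $H$, and $\supp H=M\setminus\Fix H$. If $H$ preserves each component of $M$, then every component of $\supp H$ is $H$--invariant, and is either an open interval or a whole circle.

We put $[f,g]=fgf^{-1}g^{-1}$, $G'=[G,G]$ and $G''=[G',G']$. The derivative of $f$ is written $Df$, and the length of an interval $L$ is written $|L|$.

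\subsection{The theorems of H\"older, Denjoy and Kopell}

Proofs of the next three results are in~\cite{Navas}; see Section 2.2, Section 3.1 and Theorem 4.1.1 there.

\begin{thm}[H\"older]\label{thm:holder}
Let $H$ be a subgroup of $\Homeo_+(\R)$ or $\Homeo_+(S^1)$. If no nontrivial element of $H$ has a fixed point, then $H$ is abelian.
\end{thm}

\begin{thm}[Denjoy]\label{thm:denjoy}
If $f\in\Diffb(S^1)$ has no periodic point, then every orbit of $f$ is dense.
\end{thm}

\begin{thm}[Kopell]\label{thm:kopell}
Let $f$ and $g$ be commuting $\Cb$ diffeomorphisms of $[0,1)$. If $(0,1)$ contains a fixed point of $g$ but none of $f$, then $g$ is the identity.
\end{thm}

We use Kopell's Lemma in the following form.
\begin{itemize}
\item[(K)] Let $M\in\{I,S^1\}$, let $f,g\in\Diffb(M)$ commute, and assume $\Fix f\ne\varnothing$. If $g$ fixes a point in a component $J$ of $\supp f$, then $g$ is the identity on $J$.
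\end{itemize}
Indeed, $g$ permutes the components of $\supp f$, so it preserves $J$. Theorem~\ref{thm:kopell} then applies to $J$ together with its left endpoint.

\subsection{Free products}

We need two facts about a free product $A*B$; see \cite[Chapter IV]{LS}. The Normal Form Theorem says that a nonempty product of nontrivial elements taken alternately from $A$ and $B$ is nontrivial. The Kurosh Subgroup Theorem says that each subgroup of $A*B$ is a free product of a free group and of subgroups of conjugates of $A$ and $B$. In particular, an abelian subgroup of $A*B$ is cyclic or is conjugate into a factor.

\section{Disjoint supports in regularity $C^1$}

In this section we prove Theorem~\ref{thm:abt}.

\subsection{Finding $\Z^3$ from compact support}

\begin{lem}\label{lem:compact}
Let $H\le\Homeo_+(M)$ preserve each component of $M$, and let $U$ be the union of those components of $\supp H$ that are intervals. If $\overline{\supp g}\subseteq U$ for some nontrivial $g\in H$, then $H$ contains $\Z^3$.
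\end{lem}

\begin{proof}
The elements $g\in H$ with $\overline{\supp g}\subseteq U$ form a normal subgroup $N$. By compactness, each of them acts nontrivially on only finitely many components of $U$. Choose $g\in N\setminus\{1\}$ for which this number is least, and let $J\cong\R$ be one of these components. Then $J\cap\supp g$ lies in a compact interval $[x,y]\subseteq J$.

The orbit $Hx$ is not bounded above in $J$, since its supremum would be fixed by $H$. So $h(x)>y$ for some $h\in H$. The intervals $h^i[x,y]$ are pairwise disjoint, and hence the elements
\[g_i=h^igh^{-i},\qquad i=0,1,2,\]
restrict to nontrivial homeomorphisms of $J$ with disjoint supports. Each $[g_i,g_j]$ lies in $N$, and it is trivial on $J$ and on every component of $U$ where $g$ is trivial. By minimality, $[g_i,g_j]=1$. Thus $\form{g_0,g_1,g_2}$ is abelian. It is isomorphic to $\Z^3$ because its restriction to $J$ is.
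\end{proof}

\subsection{A commutator near a fixed point}

The next lemma is the only place in this section where differentiability is used.

\begin{lem}\label{lem:local}
Let $a,b,c,d\in\Diff^1_+(M)$ satisfy
\[\supp a\cap\supp b=\varnothing=\supp c\cap\supp d,\]
and let $p$ be a common fixed point of $a,b,c,d$. Then
\[w=[[a,c],[b,d]]\]
is the identity on a neighborhood of $p$.
\end{lem}

\begin{proof}
Regard $w$ as a word of length $16$ in the four \emph{letters} $a,b,c,d$ and their inverses. If any one letter and its inverse are erased throughout, the word becomes trivial. We call $a$ and $b$ \emph{partners}, and likewise $c$ and $d$.

Suppose that $x_n\to p$ and $w(x_n)\ne x_n$, and work in a coordinate around $p$. Apply the sixteen factors of $w$ to $x_n$ one after another. Let $L_n$ be the smallest closed interval containing $x_n$ and the sixteen resulting points. Then $|L_n|>0$, and $L_n$ shrinks to $p$ as $n\to\infty$. Also $p\notin L_n$, because the letters fix $p$ and preserve each side of it.

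No letter is the identity on $L_n$. Otherwise, erasing it would not change the image of $x_n$, and we would have $w(x_n)=x_n$. Consequently \emph{every letter has a fixed point in $L_n$}, namely any point of $L_n$ that its partner moves.

For each letter $s$, these fixed points are distinct from $p$ and converge to $p$, so $Ds(p)=1$. Take $n$ so large that $|Ds-1|\le 1/17$ on $L_n$ for all four letters. Since $s$ fixes a point of $L_n$, the Mean Value Theorem gives
\[|s(y)-y|\le |L_n|/17\qquad\text{for all }y\in L_n.\]
Each of the sixteen steps goes from $y$ to $s(y)$ or from $s(y)$ to $y$, for some letter $s$ and some $y\in L_n$. These steps together span $L_n$, so $|L_n|\le\frac{16}{17}|L_n|$. This is a contradiction.
\end{proof}

\begin{rem}
The commutator used in~\cite{KK18} is $[[c,bdb^{-1}],a]$. It too becomes the identity when any letter is erased, since $c$ and $d$ commute. The same proof therefore applies to it, with $18$ steps in place of $16$.
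\end{rem}

\subsection{Finding a relation}

\begin{proof}[Proof of Theorem~\ref{thm:abt}]
Put $H=\form{a,b,t}$ and $A=\form{a,b}$. The group $A$ is abelian because $a$ and $b$ have disjoint supports. Suppose that $H=A*\form{t}$ via the natural map. By the Normal Form Theorem, $A$ and $tAt^{-1}$ generate their free product. In particular, all our assumptions persist if $t$ is replaced by $tat^{-1}$ or by $tbt^{-1}$.

We first use this freedom to create fixed points. Let $C$ be a circle component of $M$ on which both $a$ and $b$ are nontrivial. As $C$ is connected, the disjoint open sets $\supp a$ and $\supp b$ do not cover it, so some $p\in C$ is fixed by $A$. The maps $tat^{-1}$ and $tbt^{-1}$ have disjoint supports, so one of them also fixes $p$. Replace $t$ by that one. This replaces $H$ by a subgroup, so no global fixed point is lost. After doing this once for each such circle, we have:
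\begin{itemize}
\item[($*$)] on every circle contained in $\supp H$, one of $a,b$ is the identity.
\end{itemize}

Now set $c=tat^{-1}$, $d=tbt^{-1}$ and $w=[[a,c],[b,d]]$. Then
\[w=a\,c\,a^{-1}c^{-1}\,b\,d\,b^{-1}\,(d^{-1}c)\,a\,c^{-1}a^{-1}\,d\,b\,d^{-1}b^{-1}.\]
Here $d^{-1}c\ne1$, because $c$ and $d$ are nontrivial and have disjoint supports. So this is a normal form in $A*tAt^{-1}$, and $w\ne1$.

By Lemma~\ref{lem:local}, $w$ is the identity on a neighborhood of $\Fix H$. By ($*$), it is also the identity on every circle contained in $\supp H$. Hence $\overline{\supp w}$ lies in the union of the interval components of $\supp H$, and Lemma~\ref{lem:compact} gives a copy of $\Z^3$ in $H=A*\form{t}$. By the Kurosh Subgroup Theorem, this copy is conjugate into $A$ or $\form{t}$. That is impossible, since both are abelian groups generated by at most two elements.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

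It remains to find two disjointly supported elements in $G\times\Z$.

\subsection{Supports in a centralizer}

\begin{lem}\label{lem:centralizer}
Let $M\in\{I,S^1\}$, and let $z\in\Diffb(M)$ commute with every element of a group $G\le\Diffb(M)$. Then $G''$ acts trivially on $\supp z^n$ for some $n\ge1$.
\end{lem}

\begin{proof}
Suppose first that $z$ has no periodic point, so that $M=S^1$. For $g\in G$ the set $\Fix g$ is closed and $z$--invariant. By Denjoy's Theorem it is empty or all of $S^1$. Hence $G$ is abelian by H\"older's Theorem, and we are done.

Otherwise, pass to a power of $z$ that has a fixed point. We may assume $z\ne1$. The components of $\supp z$ are now open intervals, and $G$ permutes them.

\smallskip
\emph{Step 1: If $g\in G$ has a fixed point, then $g$ preserves each component $J$ of $\supp z$.}
If not, then $gJ\cap J=\varnothing$, so $J$ lies in a component $L$ of $\supp g$. We have $J\ne L$ since $gL=L$. Therefore $L$ contains an endpoint of $J$, which is fixed by $z$. By (K), $z$ is the identity on $L\supseteq J$, a contradiction.

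\smallskip
\emph{Step 2: Every element of $G'$ has a fixed point.}
This is automatic for $M=I$, so let $M=S^1$. Let $X$ be the closure of the set of endpoints of components of $\supp z$. This set is nonempty and $G$--invariant. For $g\in G$, let $\bar g\in\Homeo_+(S^1)$ agree with $g$ on $X$ and map each component $K$ of $S^1\setminus X$ affinely onto $gK$. Then $g\mapsto\bar g$ is a homomorphism.

If $\bar g$ fixes a point, then so does $g$: either the point lies in $X$, or it lies in a component $K$ whose endpoints $g$ must fix. Step 1 then shows that $g$ fixes $X$ pointwise, so $\bar g=1$. By H\"older's Theorem, the image of the homomorphism is abelian. Hence $G'$ fixes $X$ pointwise.

\smallskip
By the two steps, $G'$ preserves each component $J$ of $\supp z$. By (K), each element of $G'$ acts on $J$ either trivially or without fixed points. So the restriction of $G'$ to $J$ is abelian by H\"older's Theorem, and $G''$ is trivial on $J$.
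\end{proof}

\subsection{The main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that
\[(G\times\form{z})*\form{t}\le\Diffb(M),\]
where $z$ and $t$ have infinite order. After passing to a finite index subgroup of $G$ and to powers of $z$ and $t$, we may assume that each component of $M$ is preserved. The group $G$ is still not metabelian, so we can choose a nontrivial $b\in G''$.

Apply Lemma~\ref{lem:centralizer} to the restrictions of $G$ and $z$ to each component of $M$. Let $n$ be the product of the resulting exponents, and put $a=z^n$. Taking a power does not enlarge the support, so
\[\supp a\cap\supp b=\varnothing.\]
The elements $a,b,t$ are nontrivial. Since $\form{a,b}\le G\times\form{z}$, the natural map $\form{a,b}*\form{t}\to\form{a,b,t}$ is injective. This contradicts Theorem~\ref{thm:abt}.
\end{proof}

\end{document}
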